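\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Odd Moments of Products of Elliptic Integrals]{Odd Moments of Products of Elliptic Integrals, by Calculus Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~G.~Wan's theorem that the odd moments of $K^2$, $KE$, $E^2$ and of their complementary versions lie in $\mathbb{Q}+\mathbb{Q}\,\zeta(3)$. One moment is computed from an elementary primitive, and three derivatives then deliver all the others in turn. No hypergeometric series or orthogonal expansions are needed. Wan's generating function for the odd moments of $KK'$ also receives a direct proof.
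\end{abstract}

\maketitle

\noindent{\footnotesize {\bf AMS Classification Numbers}: Primary 33C75; Secondary 33E05, 11M06.}

\medskip

\section{Motivation and approach}

We work throughout from the integral form of the complete elliptic integrals.

\begin{dfn}
For $0\le x<1$,
\begin{equation}\label{def}
K(x)=\int_0^{\pi/2}\frac{\dd\theta}{\sqrt{1-x^2\sin^2\theta}},\qquad
E(x)=\int_0^{\pi/2}\sqrt{1-x^2\sin^2\theta}\;\dd\theta .
\end{equation}
\end{dfn}

We put $x'=\sqrt{1-x^2}$, $K'(x)=K(x')$ and $E'(x)=E(x')$; a prime never denotes a derivative. The $n$th \textit{moment} of $f$ is $\int_0^1x^nf(x)\,\dd x$.

Wan (\cite[Theorem 3]{wan}) proved that every odd moment of the six products $K^2$, $KE$, $E^2$, $K'^2$, $K'E'$, $E'^2$ has the form $a+b\zeta(3)$ with $a,b$ rational. He writes the complementary moments as triple integrals, which a theorem of Zudilin (\cite{zud}) converts into very-well-poised $_7F_6$ series. For $K'^2$, he sums the first few of these series and continues with a three-term recurrence for the moments of $K^2$; the other products are left as similar cases. He also sketches a second argument, by partial fractions, from the same series. Bao (\cite{bao}) has recently rederived the $_7F_6$ formulae from the symmetries of Mishev's $L$-function.

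The shortest earlier route to the starting values that we know is Parseval's formula, applied to Fourier--Legendre series such as
\begin{equation}\label{fl}
K(\sqrt u)=\sum_{n=0}^\infty\frac{2}{2n+1}\,P_n(2u-1),
\end{equation}
for which see Campbell, D'Aurizio and Sondow (\cite{cds}). That route requires the expansion to be established, along with the orthogonality of the Legendre polynomials and convergence in the mean. A recurrence is still needed afterwards.

Our proof treats the six products together, needs a single starting value, and has two steps:
\begin{enumerate}
\item Write $K^2$ as a double integral and integrate over the modulus first. The result is a logarithm, whose series gives $\zeta(3)$ (Section \ref{first}).
\item Integrate three derivatives by parts. They are chosen so that each resulting relation contains exactly one new moment (Section \ref{parts}).
\end{enumerate}
The use of integration by parts is Wan's (\cite[Section 8]{wan}); Remarks \ref{legendre} and \ref{credit} say what is borrowed in each step. Section \ref{mixed}, which is independent of the main proof, obtains \cite[Theorem 1]{wan} by a similar change in the order of integration.

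It is convenient to use the variable $u=x^2$. When no argument is shown, $K$ and $E$ stand for $K(\sqrt u)$ and $E(\sqrt u)$. The odd moments become
\begin{equation}\label{xu}
\int_0^1x^{2m+1}f(x)\,\dd x=\frac12\int_0^1u^mf(\sqrt u)\,\dd u,\qquad m=0,1,2,\ldots.
\end{equation}

\section{The first moment}\label{first}

The following known value is the only source of $\zeta(3)$.

\begin{lem}\label{seed}
\begin{equation}
\int_0^1K^2\,\dd u=\frac72\,\zeta(3).
\end{equation}
\end{lem}

\begin{proof}
Setting $\sin\theta=1/\cosh\alpha$ in (\ref{def}) gives
\[
K=\int_0^\infty\frac{\dd\alpha}{\sqrt{\cosh^2\alpha-u}} .
\]
A primitive of $1/\sqrt{(p-u)(q-u)}$ is $-2\log(\sqrt{p-u}+\sqrt{q-u})$. Hence, for $\alpha,\beta>0$,
\begin{align}
\int_0^1\frac{\dd u}{\sqrt{(\cosh^2\alpha-u)(\cosh^2\beta-u)}}
&=2\log\frac{\cosh\alpha+\cosh\beta}{\sinh\alpha+\sinh\beta}\nonumber\\
&=2\log\coth\frac{\alpha+\beta}{2}
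=4\sum_{k=1,3,5,\ldots}\frac{e^{-k\alpha}e^{-k\beta}}{k}.\label{kernel}
\end{align}
Now integrate over $\alpha,\beta>0$. Everything is positive, so the integrals and the sum may be taken in any order, and
\[
\int_0^1K^2\,\dd u=4\sum_{k=1,3,5,\ldots}\frac1{k^3}=\frac72\,\zeta(3).\qedhere
\]
\end{proof}

\begin{remark}\label{legendre}
The integral (\ref{kernel}) is classical. In other variables, it is the one by which the orthogonality of the Legendre polynomials is read off from their generating function. It thus lies behind the evaluation by (\ref{fl}), and applying it directly to $K^2$ lets us dispense with the polynomials.
\end{remark}

\section{Integration by parts}\label{parts}

\subsection{Table of three derivatives}

For $0<u<1$ we have the textbook formulae (\cite[Chapter 1]{agm})
\begin{equation}\label{diff}
2u\,\frac{\dd E}{\dd u}=E-K,\qquad 2u(1-u)\,\frac{\dd K}{\dd u}=E-(1-u)K .
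\end{equation}
(To check them, put $\Delta=\sqrt{1-u\sin^2\theta}$ and differentiate (\ref{def}) under the integral sign. The first is immediate. The second also uses $(1-u)\int_0^{\pi/2}\Delta^{-3}\,\dd\theta=E$, which holds because $\Delta-(1-u)\Delta^{-3}$ is the $\theta$-derivative of $u\sin\theta\cos\theta/\Delta$.)

From (\ref{diff}) we get $2(1-u)\frac{\dd}{\dd u}(K-E)=E$, and the product rule gives the middle column below:

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|}\hline
Function $F$: & Derivative $\dd F/\dd u$: & Limit $F(1)$:\\ \hline
$uE^2+(1-u)(K-E)^2$ & $2KE-K^2$ & $1$\\
$uE^2$ & $2E^2-KE$ & $1$\\
$u(1-u)K^2$ & $KE-uK^2$ & $0$\\ \hline
\end{tabular}
\end{center}
\medskip

For the last column, note that as $u\to1$ we have $E\to1$, while
\[
\sqrt{1-u}\;K=\int_0^{\pi/2}\frac{\sqrt{1-u}}{\Delta}\,\dd\theta\longrightarrow0,
\]
since the integrand is at most $1$ and tends to $0$ for each $\theta<\pi/2$. In all three rows $F(0)=0$, because $K=E=\pi/2$ at $u=0$.

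\subsection{Recurrences for the odd moments}

For integers $m\ge0$, let
\[
A_m=\int_0^1u^mK^2\,\dd u,\qquad B_m=\int_0^1u^mKE\,\dd u,\qquad C_m=\int_0^1u^mE^2\,\dd u .
\]
These are finite by Lemma \ref{seed}, as $0<E\le K$. For each $F$ in the table, integration by parts gives
\[
\int_0^1u^m\,\frac{\dd F}{\dd u}\,\dd u+m\int_0^1u^{m-1}F\,\dd u=F(1).
\]
In the first row we write $F=(K-E)^2+u(2KE-K^2)$. The three rows then read
\begin{align}
(m+1)(2B_m-A_m)&=1-m\,(A_{m-1}-2B_{m-1}+C_{m-1}),\label{rB}\\
(m+2)\,C_m&=1+B_m,\label{rC}\\
(m+1)\,A_{m+1}&=mA_m+B_m,\label{rA}
\end{align}
for all $m\ge0$, where terms with the factor $m$ are absent when $m=0$. This is all we need.

\begin{thm}[Wan]\label{main}
Let $n$ be a positive odd integer, and let $f$ be any of $K^2$, $KE$, $E^2$, $K'^2$, $K'E'$, $E'^2$. Then
\[
\int_0^1x^nf(x)\,\dd x=a+b\,\zeta(3)\qquad\text{for some } a,b\in\mathbb{Q}.
\]
\end{thm}

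\begin{proof}
Consider the sequence
\[
A_0,\ B_0,\ C_0,\ A_1,\ B_1,\ C_1,\ A_2,\ \ldots.
\]
Equations (\ref{rB}), (\ref{rC}) and (\ref{rA}) express $B_m$, $C_m$ and $A_{m+1}$, respectively, as rational linear combinations of $1$ and earlier terms. The first term is $\frac72\zeta(3)$ by Lemma \ref{seed}, so every term lies in $\mathbb{Q}+\mathbb{Q}\,\zeta(3)$. By (\ref{xu}), this settles $K^2$, $KE$ and $E^2$.

If $f$ is one of these three, then $u\mapsto1-u$ gives
\[
\int_0^1x^{2m+1}f(x')\,\dd x=\frac12\int_0^1(1-u)^mf(\sqrt u)\,\dd u .
\]
Expanding $(1-u)^m$ settles $K'^2$, $K'E'$ and $E'^2$.
\end{proof}

The proof computes the moments as it goes. The first two rounds give:

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
$n$ & $K^2$ & $KE$ & $E^2$\\ \hline
$1$ & $\frac74\zeta(3)$ & $\frac18(2+7\zeta(3))$ & $\frac1{16}(6+7\zeta(3))$\\
$3$ & $\frac18(2+7\zeta(3))$ & $\frac1{64}(18+21\zeta(3))$ & $\frac1{192}(50+21\zeta(3))$\\ \hline
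\end{tabular}
\end{center}
\medskip

\noindent The column for $K^2$ agrees with the two values recorded in \cite[Section 4]{wan}.

\begin{remark}\label{credit}
Relations (\ref{rC}) and (\ref{rA}) occur in \cite[Section 8.1]{wan}. There they are accompanied by a relation coming from the derivative of $KE$, and elimination among the three yields the three-term recurrences. We use the first row of our table in place of $KE$, and no elimination is required. That row also vanishes at $u=0$, so (\ref{rB}) holds already at $m=0$, and this is why one starting value suffices. The case $m=0$ says
\[
\int_0^1x\bigl(2K(x)E(x)-K(x)^2\bigr)\,\dd x=\frac12 .
\]
In \cite[Section 6]{wan} this identity is found experimentally and then checked against the known odd moments. Here it comes from a primitive, and the moments are deduced from it.
\end{remark}

\section{An elliptic integral times its complement}\label{mixed}

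For the odd moments of $KK'$, Wan found a generating function (\cite[Theorem 1]{wan}). His proof passes through a $_4F_3$ series, a recurrence certified by Gosper's algorithm, and the identification of a binomial sum. A closely related finite Hilbert transform, for Legendre functions of arbitrary degree, was evaluated by Zhou (\cite{zhou}). As in Lemma \ref{seed}, it is enough to view $K^2$ as a double integral and to know one elementary integral in $u$.

\begin{thm}[Wan]\label{gf}
For $0\le t<1$,
\begin{equation}\label{gfeq}
\int_0^1\frac{x\,K(x)K'(x)}{1-t^2x^2}\,\dd x=\frac\pi4\,K(t)^2 .
\end{equation}
\end{thm}

\begin{proof}
For $0<p<q<1$, the substitution $u=p\cos^2\psi+q\sin^2\psi$ gives
\begin{align*}
\int_p^q\frac{\dd u}{(1-t^2u)\sqrt{(u-p)(q-u)}}
&=\int_0^{\pi/2}\frac{2\,\dd\psi}{(1-t^2p)\cos^2\psi+(1-t^2q)\sin^2\psi}\\
&=\frac{\pi}{\sqrt{(1-t^2p)(1-t^2q)}} .
\end{align*}
Take $p=\sin^2\theta$ and $q=\sin^2\phi$, and integrate over $0<\theta<\phi<\pi/2$. By symmetry, the right side becomes $\frac\pi2K(t)^2$. On the left the integrand is positive, so we may move the integral over $u=x^2$ to the outside, obtaining
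\[
\int_0^1\frac{2x}{1-t^2x^2}
\left(\int_0^{\arcsin x}\frac{\dd\theta}{\sqrt{x^2-\sin^2\theta}}\right)
\left(\int_{\arcsin x}^{\pi/2}\frac{\dd\phi}{\sqrt{\sin^2\phi-x^2}}\right)\dd x .
\]
The substitutions $\sin\theta=x\sin\psi$ and $\cos\phi=x'\sin\psi$ show that the two brackets are $K(x)$ and $K'(x)$.
\end{proof}

Both sides of (\ref{gfeq}) are analytic in $t^2$ on $\mathbb{C}\setminus[1,\infty)$, so the identity holds throughout that domain. Comparing coefficients of $t^{2m}$, with $K(t)=\frac\pi2\sum_{k\ge0}\binom{2k}{k}^2(t/4)^{2k}$, we also recover Wan's evaluation of the odd moments of $KK'$ as rational multiples of $\pi^3$:
\[
\int_0^1x^{2m+1}K(x)K'(x)\,\dd x=\frac{\pi^3}{16^{m+1}}\sum_{k=0}^m\binom{2k}{k}^2\binom{2m-2k}{m-k}^2 .
\]

\end{document}
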